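\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fn}[1]{\mathsf{#1}}
\newcommand{\nil}{\fn{nil}}
\newcommand{\hd}{\fn{hd}}
\newcommand{\tl}{\fn{tl}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ssz}[1]{\lVert #1\rVert}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sel}{sel}

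\title{On Ramification, Height, and Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which functions on trees are definable by general ramified simultaneous recurrence. Avanzini and Dal Lago proved that they are computable in polynomial time on shared representations. We show that they are exactly the functions whose output height is polynomial in the input height, and which have uniform circuits of size polynomial in the shared size and depth polynomial in the height. Two tiers and non-simultaneous recursion suffice. As a consequence, the system is incomplete for polynomial time, as Danner and Royer conjectured, although their proposed witness, the height function, is definable. It defines all polytime predicates if and only if $\PTIME=\NC$.
\end{abstract}

\section{Introduction}

A recursion-theoretic characterization of a complexity class has two halves. \emph{Soundness} says that every definable function obeys the resource bound, and \emph{completeness} says that every function obeying the bound is definable. For ramified recurrence on binary words both halves are classical: the definable functions are the polytime ones~\cite{BC,Lei95}.

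On trees, soundness took much longer, since a short recursion can produce a term of exponential size. Dal Lago, Martini and Zorzi~\cite{DMZ} proved it by representing terms as directed acyclic graphs (DAGs). Avanzini and Dal Lago~\cite{AD} extended it to \emph{general ramified simultaneous recurrence} (GRSR): a DAG for the result of any GRSR function is computable in polynomial time.

This upper bound does not say which functions are definable. Danner and Royer~\cite{DR} conjectured that GRSR is incomplete, and suspected that it cannot even compute the height of a tree. They obtained a complete formalism by adding a new primitive, which returns the size of the smallest DAG for its argument.

In this paper we identify the class defined by GRSR itself, over every finite signature with a constant and a constructor of arity at least two. The answer involves two measures of the input, its shared size $n$ and its height $h$. Our contributions are the following.
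\begin{enumerate}
\item We show that two tiers suffice to iterate a function $h$ times on a tree of height $h$ (Theorem~\ref{t:clock}). In particular, the height function is definable. The construction does not let lower tiers influence higher ones.
\item We show that the same fragment can give short names to all subterms of its input, and can maintain arrays with polynomially many cells in $n$ (Theorem~\ref{t:arrays}).
\item We prove that a function is definable by GRSR if and only if its output height is $h^{O(1)}$ and it has uniform circuits of size $n^{O(1)}$ and depth $h^{O(1)}$ (Theorem~\ref{t:main}). This strengthens the soundness theorem of~\cite{AD} to a parallel bound, and supplies its converse. The incompleteness conjecture follows (Corollary~\ref{c:incomplete}). Completeness for polytime \emph{predicates} turns out to be equivalent to $\PTIME=\NC$ (Corollary~\ref{c:nc}).
\end{enumerate}

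\subsection{Related Work}

The closest results are those of~\cite{AD,DMZ,DR} described above. Leivant~\cite{Lei93} originally claimed a time bound polynomial in the height for all free algebras; see~\cite{DMZ} for a discussion of the gap in that argument. Our theorem shows that a bound of this form holds for \emph{parallel} time, and is then exact.

The connection between tree recursion and parallelism is well known. Bloch~\cite{Bloch}, Leivant~\cite{Lei98}, Leivant and Marion~\cite{LM}, Bonfante et al.~\cite{BKMO} and Jacob\'e de Naurois~\cite{Nau} characterize $\NC$ or its subclasses by tiered recursion. These works treat strings or balanced trees, with devices such as additional basic functions, schematic recurrence, parameter substitution or pointers. Here the inputs are arbitrary terms and the recursion scheme is the plain one. Safe recursion on well-founded sets has also been studied. Arai's functions are polytime on DAGs~\cite{Arai}, while those of Beckmann, Buss and Friedman correspond, on encoded strings, to exponential time with polynomially many alternations~\cite{BBF}.

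Several of our tools are borrowed. Proposition~\ref{p:growth} is the Max-Poly bound of~\cite{AD}, in a form suited to induction and with a bound on height added. Simulating a machine by iterating its transition function goes back to~\cite{BC,Lei95}. Identifying equal subterms level by level is standard~\cite{DST}, as are linear hashing~\cite{CW}, its derandomization by counting collisions (see, e.g.,~\cite{HMP}), and pointer jumping in the parallel model of~\cite{FW}. To our knowledge, the guides of Section~\ref{s:tools} and the resulting characterization are new.

\section{The Need for Clocks and Names}\label{s:informal}

We first explain, on examples, why the usual completeness proof does not carry over to trees. That proof uses the input word as a \emph{clock}: one step of a machine is performed per letter. For a tree, the natural clock is a longest path, and so we are led to
\[
 \fn{height}(\nil)=0,\qquad
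 \fn{height}(\pair{s}{t})=1+\max(\fn{height}(s),\fn{height}(t)).
\]
The maximum of two unary numbers is computed by recursion on one of them. Ramification restricts exactly this kind of recursion on recursively computed values.

The rules of~\cite{AD,DMZ} leave a way around the restriction, because they put no condition on tiers in case distinctions. From numbers $a,b$ of tier $1$ one can compute their truncated difference at tier $0$, test it, and return $a$ or $b$ at tier $1$. This defines $\fn{height}$ with three tiers. It also lets tier $0$ steer tier $1$, which the discipline of Bellantoni and Cook forbids. We shall not use this possibility.

Instead, we give the recursion a word $w$ as advice. Every leaf starts with a pointer to the beginning of $w$. An inner node looks at the letters under its children's pointers, selects one child on that basis alone, and advances that child's pointer. For a suitable $w$, which we call a \emph{guide}, the selected path is a longest one. A guide for a tree is obtained by adding one letter to a guide for its tallest child. Adding that letter needs a clock, but the guides of the children already provide one. So guides can be computed by a single outer recursion.

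A clock only accounts for polynomially many steps in $h$, whereas a tree can have exponentially many distinct subterms. To exploit them, we treat subterms as processors. Each needs an address, and a recursion does not tell a subterm where it occurs. Even equality of two trees is not obviously definable, since the natural definition descends in both arguments at once. We therefore construct a hash function which is injective on the subterms of the input and has a description of length polynomial in $h$. Its values are the \emph{names} of the subterms. With clocks and names, a parallel computation can be simulated directly.

\section{Preliminaries}\label{s:prelim}

\paragraph{Terms}
Fix a finite signature $\Sigma$ containing a constant $\nil$, and assume that its largest arity $r$ is at least $2$. Let $\A$ be the set of ground terms. For a tuple $\vec v$ of terms, $\Sub(\vec v)$ is the set of all their subterms, and $\ssz{\vec v}=|\Sub(\vec v)|$ is the \emph{shared size}. Constants have height $0$. The height $\hgt(\vec v)$ of a tuple is the largest height of a component, or $0$ if there is none.

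Positions are words over $\{1,\dots,r\}$, ordered lexicographically with a word preceding its extensions. The subterm of $x$ at position $\pi$ is $x|_\pi$. A term $x$ of height $h$ has subterms of all heights up to $h$, and
\begin{equation}\label{e:count}
 h<\ssz{x}\le\text{number of positions of }x<r^{h+1}.
\end{equation}
All polynomials have coefficients in $\mathbb N$, and so are monotone.

\paragraph{General Ramified Simultaneous Recurrence}
We recall the system of~\cite{AD}. The symbol $\A_m$ denotes a copy of $\A$ of \emph{tier} $m\in\mathbb N$, and $\bA$ is any product of such copies.

\begin{definition}\label{d:grsr}
A function is \emph{definable by GRSR} if it receives a type by the following rules.
\begin{itemize}
\item Each constructor $c$ has type $\A_m^{\ar(c)}\to\A_m$. The $i$th projection has type $\A_{p_1}\times\dots\times\A_{p_a}\to\A_{p_i}$.
\item \emph{Composition.} If $a\ge0$, $f:\A_{p_1}\times\dots\times\A_{p_a}\to\A_m$ and $g_i:\bA\to\A_{p_i}$, then $\vec v\mapsto f(g_1(\vec v),\dots,g_a(\vec v))$ has type $\bA\to\A_m$.
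\item \emph{Case distinction.} If $f_c:\A_p^{\ar(c)}\times\bA\to\A_m$ for all $c\in\Sigma$, then the function given by $g(c(\vec u),\vec y)=f_c(\vec u,\vec y)$ has type $\A_p\times\bA\to\A_m$.
\item \emph{Simultaneous recursion.} If $p>m$ and $f_{c,j}:\A_p^{\ar(c)}\times\A_m^{N\cdot\ar(c)}\times\bA\to\A_m$ for all $c\in\Sigma$ and $1\le j\le N$, then the functions given by
\[
 g_j(c(\vec u),\vec y)=f_{c,j}\bigl(\vec u,\,(g_{j'}(u_i,\vec y))_{j',i},\,\vec y\bigr)
\]
have type $\A_p\times\bA\to\A_m$.
\end{itemize}
A \emph{core} function is one with output tier $0$ and a derivation that uses only tiers $0$ and $1$, only recursions with $N=1$, and only case distinctions with $p\ge m$.
\end{definition}

We write a core function as $F(\vec x;\vec z)$. The arguments $\vec x$ have tier $1$ and are called \emph{normal}, and the arguments $\vec z$ have tier $0$ and are called \emph{safe}. We may substitute core functions for safe arguments, and constructor terms in normal variables for normal arguments. In the step of a recursion on $c(\vec u)$, the terms $u_i$ are normal, and so is $c(\vec u)$.

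Using a fixed constructor $b$ of arity at least two, put $\pair{s}{t}=b(s,t,\nil,\dots,\nil)$. The functions $\hd$ and $\tl$ return the first and second argument of a term with root $b$, and return $\nil$ on other terms. Lists are built from pairs and $\nil$. The \emph{numeral} $\overline{j}$ is the list of $j$ copies of $\nil$. Letters of a finite alphabet are numerals, and \emph{words} are lists of letters. A \emph{test} returns $\nil$ for false and anything else for true. Pairing, $\hd$, $\tl$, branching on a test and branching on a letter are core functions of safe arguments.

\paragraph{DAGs and Circuits}
An \emph{$n$-code} is a table of $n$ rows, each holding a constructor and $r$ row numbers, followed by a tuple of row numbers called \emph{roots}. All fields are written in binary with fixed width. A row with constructor $c$ points to the first $\ar(c)$ rows that it lists. The table is a code \emph{of} $\vec v$ if the part reachable from the roots is a well-formed acyclic graph whose roots unfold to $\vec v$. Unreachable rows are arbitrary, and sharing need not be maximal. If $\vec v$ has an $n$-code, then $\ssz{\vec v}\le n$.

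\begin{definition}\label{d:par}
A family $(C_{n,h})_{n\ge1,h\ge0}$ of Boolean circuits of fan-in at most two is \emph{shallow} if $C_{n,h}$ can be printed from $1^n01^h$ in logarithmic space and has depth polynomial in $h+\log n$. A function $f:\A^k\to\A$, $k\ge1$, belongs to $\Par$ if there are polynomials $q,s$ and a shallow family such that:
\begin{enumerate}
\item $\hgt(f(\vec v))\le q(\hgt(\vec v))$ for all $\vec v$;
\item $C_{n,h}$ maps every $n$-code of a tuple $\vec v$ with $\hgt(\vec v)\le h$ to an $s(n)$-code of $f(\vec v)$.
\end{enumerate}
\end{definition}

Shallow circuits have size polynomial in $n+h$. One can always take $h<n$, so every function in $\Par$ is computable in polynomial time on codes. For codes without unreachable rows, $\log n=O(h+1)$, and the depth is polynomial in $h$ alone.

We use one standard fact~\cite{Borodin}: a logspace computable function whose output length depends only on its input length $\ell$ has logspace-uniform circuits of depth $O(\log^2\ell)$. Hence a computation consisting of polynomially many \emph{rounds} in $h$, each a logspace transformation of a table of size polynomial in $n+h$, gives a shallow family. The class $\NC$ is always understood to be logspace-uniform.

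\section{Clocks and Names, Formally}\label{s:tools}

All constructions in this section stay within the core. The functions in the lemmas may have further normal or safe parameters, which are passed along unchanged and usually not displayed.

\paragraph{Guides}
Let $L=\{0,\dots,r^2-1\}$. For a word $w$ over $L$, write $w[j]$ for its letter number $j$, counting from $0$, and put $w[j]=0$ for $j\ge|w|$. Thus $\hd(\tl^j(w))$ is the letter $w[j]$ for every $j$. For $1\le a\le r$, define
\[
 \sel(\lambda_1,\dots,\lambda_a)=1+\Bigl(\Bigl(\sum_{\lambda\in\{\lambda_1,\dots,\lambda_a\}}\lambda\Bigr)\bmod a\Bigr).
\]
The sum ranges over a set, so a repeated letter is counted once.

\begin{definition}
The \emph{progress} of $w$ on a term is $0$ on constants, and otherwise
\[
 \pr_w(c(t_1,\dots,t_a))=1+\pr_w(t_i),\quad\text{where } i=\sel\bigl(w[\pr_w(t_1)],\dots,w[\pr_w(t_a)]\bigr).
\]
The word $w$ is a \emph{guide} for $t$ if $|w|=\pr_w(t)=\hgt(t)$.
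\end{definition}

By induction on $t$, we have $\pr_w(t)\le\hgt(t)$, and $\pr_w(t)$ depends only on the letters $w[j]$ with $j<\hgt(t)$. The empty word is a guide for every constant.

\begin{lemma}[Extension]\label{l:extend}
Let $t=c(t_1,\dots,t_a)$, let $t_i$ be a child of maximal height, and let $w$ be a guide for $t_i$. Then $w\lambda$ is a guide for $t$ for some $\lambda\in L$.
\end{lemma}
\begin{proof}
Put $k=\hgt(t_i)=|w|$. Every child has height at most $k$, so the numbers $e_j=\pr_{w\lambda}(t_j)$ do not depend on $\lambda$. They satisfy $e_j\le k$ and $e_i=k$. The set $B=\{w[e_j]:e_j<k\}$ has at most $r-1$ elements, while each residue class modulo $a$ has at least $r$ elements in $L$. So there is $\lambda\in L\setminus B$ with $\lambda+\sum B\equiv i-1\pmod a$. For this $\lambda$, the set of letters read at the root of $t$ is $B\cup\{\lambda\}$, and child $i$ is selected. Hence $\pr_{w\lambda}(t)=k+1=\hgt(t)$.
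\end{proof}

\begin{example}\label{ex:guide}
Let $r=2$ and $t=\pair{\nil}{\pair{\nil}{\nil}}$. The word $0$ is a guide for the second child. With either $00$ or $01$, the children of $t$ have progress $0$ and $1$. With $00$, the root sees the set $\{0\}$ and selects the first child, so the progress is $1$. With $01$, it sees $\{0,1\}$ and selects the second child. Thus $01$ is a guide for $t$.
\end{example}

A guide is useful even though it is only available as a safe value.

\begin{lemma}[Guided Iteration]\label{l:run}
For every core function $S(;z)$ there is a core function $\fn{run}_S$ such that, for all words $w$ over $L$,
\[
 \fn{run}_S(t;w,z)=\pair{\tl^{e}(w)}{S^{e}(z)},\qquad\text{where } e=\pr_w(t).
\]
\end{lemma}
\begin{proof}
Use recursion on $t$. On a constant, return $\pair wz$. On $c(t_1,\dots,t_a)$, let $\pair{w_j}{z_j}$ be the recursive results. Determine $i=\sel(\hd(w_1),\dots,\hd(w_a))$ by a finite case distinction on these safe values, and return $\pair{\tl(w_i)}{S(z_i)}$. The equation follows by induction on $t$.
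\end{proof}

Put $\fn{it}_S(t;w,z)=\tl(\fn{run}_S(t;w,z))$. If $w$ is a guide for $t$, this equals $S^{|w|}(z)$.

\begin{lemma}\label{l:guide}
There is a core function $\fn{guide}(t;)$ which returns a guide for $t$.
\end{lemma}
\begin{proof}
Use recursion on $t$, returning $\nil$ on constants. In the step for $t=c(t_1,\dots,t_a)$, we have normal terms $t_j$ and safe guides $w_j$ for them. We proceed in three stages.

First, $|w_j|\ge|w_{j'}|$ holds if and only if $\fn{it}_{\tl}(t_j;w_j,w_{j'})=\nil$. These finitely many tests determine the least $i$ for which $|w_i|=\hgt(t_i)$ is maximal. We continue in a separate branch for each $i$, so that $t_i$ is a normal variable in that branch.

Second, we construct the words $w_i\lambda$ for all $\lambda\in L$. Let $M(;\pair{\alpha}{\gamma})=\pair{\tl(\alpha)}{\pair{\hd(\alpha)}{\gamma}}$, which moves a letter from one list to the other. Then $\fn{it}_M(t_i;w_i,\pair{w_i}{\nil})=\pair{\nil}{\rho}$, where $\rho$ is the reversal of $w_i$. Applying $\fn{it}_M(t_i;w_i,\cdot)$ to the pair of $\rho$ and the one-letter word $\lambda$ gives $\pair{\nil}{w_i\lambda}$.

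Third, the word $w_i\lambda$ has length $\hgt(t)$. It is therefore a guide for $t$ if and only if
\[
 \hd\bigl(\fn{run}_{\tl}(c(t_1,\dots,t_a);w_i\lambda,\nil)\bigr)=\nil .
\]
Return the first $w_i\lambda$ that passes this test. One exists by Lemma~\ref{l:extend}.

Every recursion inside this step is on a normal term, and every case distinction on a safe value has a safe result. So the definition is in the core.
\end{proof}

\begin{theorem}[Clock]\label{t:clock}
For every core function $S(;z)$ and polynomial $q$, the function $(x;z)\mapsto S^{q(\hgt(x))}(z)$ is core. In particular, so is $x\mapsto\overline{\hgt(x)}$.
\end{theorem}
\begin{proof}
We have $S^{\hgt(x)}(z)=\fn{it}_S(x;\fn{guide}(x;),z)$. Constants and sums of polynomials are handled by composition. To multiply $q$ by $\hgt(x)$, apply the first construction to the step function $S^{q(\hgt(x))}$, which has $x$ as a normal parameter. For the last claim, iterate $z\mapsto\pair{\nil}{z}$ from $\nil$.
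\end{proof}

\paragraph{Short Computations}
For the rest of this section, every function has a normal parameter $x$ which is not a constant. We put $h=\hgt(x)$ and $n=\ssz x$, so that $1\le h<n$. The variables $u,u'$ are normal, and specifications only concern the case where they denote subterms of $x$. Numbers are written as binary words. By~\eqref{e:count}, numbers polynomial in $n$ have $O(h)$ bits.

Consider a deterministic machine with finitely many stacks, which can call finitely many core functions as oracles. A call passes stack contents as safe arguments and replaces a stack by the answer. The oracles' other parameters are fixed during the run. A \emph{short computation} is a run of such a machine on words, in which all answers are words and the number of steps is bounded by a fixed polynomial in $h$.

\begin{lemma}\label{l:short}
The result of a short computation is a core function of its input words, taken as safe arguments, and of the parameters of its oracles.
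\end{lemma}
\begin{proof}
Represent a configuration by the list of its state and its stacks. One transition is a core function: it branches on the state and the top letters, and then uses $\tl$, pairing or an oracle. Let it fix halting configurations, iterate it by Theorem~\ref{t:clock}, and extract the output.
\end{proof}

Stack machines simulate Turing machines with polynomial overhead, and $h$ is available by Theorem~\ref{t:clock}. So we may freely use polytime algorithms on words of length polynomial in $h$, with core functions as subroutines. Two further operations range over the whole input.

\begin{lemma}[Sum and Search]\label{l:search}
Let $F(u;)$ be a core function.
\begin{enumerate}
\item If the values $F(u;)$ are numbers with polynomially many bits in $h$, then $\sum_\pi F(x|_\pi;)$, where $\pi$ ranges over the positions of $x$, is core.
\item For every core test $\varphi(u;)$ there is a core function which returns $\pair{\pi}{F(x|_\pi;)}$ for the least position $\pi$ such that $\varphi(x|_\pi;)$ holds, and $\nil$ if there is none.
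\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we define a function by recursion on $u$ and evaluate it at $u=x$. For (1), add $F(c(\vec u);)$ to the recursive results. By~\eqref{e:count}, summation increases lengths by only $O(h)$, so the additions are short. For (2), return $\pair{\nil}{F(c(\vec u);)}$ if $\varphi(c(\vec u);)$ holds. Otherwise, take the least $j$ whose recursive result is a pair $\pair{\pi}{z}$, and return $\pair{j\pi}{z}$. If there is no such $j$, return $\nil$.
\end{proof}

\paragraph{Names}
The sum in Lemma~\ref{l:search} counts occurrences of subterms, of which there can be exponentially many in $n$. This is still accurate enough to find a perfect hash function.

\begin{proposition}[Names]\label{p:names}
There is a core function $\fn{name}(u;)$ which maps $\Sub(x)$ injectively to binary words of length $O(h)$.
\end{proposition}
\begin{proof}
Put $\beta=2r(h+1)$ and $K=|\Sigma|+2r\beta$. By~\eqref{e:count}, there are fewer than $2^\beta$ pairs of positions of $x$. A \emph{seed} $\sigma$ is a sequence $E_0,\dots,E_{i-1}$, with $i\le h+1$, of $\beta\times K$ matrices over $\mathbb F_2$. It is stored as a word, and missing matrices are read as zero. For $u=c(u_1,\dots,u_a)$, define
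\begin{align*}
 \kappa_\sigma(u)&=\mathrm{code}(c)\;\nu_\sigma(u_1)\cdots\nu_\sigma(u_a)\;0\cdots0\ \in\mathbb F_2^K,\\
 \nu_\sigma(u)&=\mathrm{bin}(\hgt(u))\;\bigl(E_{\hgt(u)}\,\kappa_\sigma(u)\bigr)\ \in\mathbb F_2^{2\beta}.
\end{align*}
Here $\mathrm{code}$ is an injective encoding of constructors by $|\Sigma|$ bits, and $\mathrm{bin}$ uses $\beta$ bits. The function $\nu$ is defined by recursion on $u$, with $\sigma$ as a safe parameter. Its step is a short computation on $\sigma$, the recursive results and $\hgt(u)$. So $\nu$ is core, and then $\kappa$ is core by case distinction.

If $\hgt(u)=i$, then the \emph{key} $\kappa_\sigma(u)$ depends only on $E_0,\dots,E_{i-1}$. We choose the matrices in order, making $E_i$ injective on the set $X_i$ of keys of subterms of height $i$.

Suppose $\sigma=E_0,\dots,E_{i-1}$ has been chosen, where $i\le h$. Start with the $K\times K$ identity matrix $E$, which is injective on $X_i$. As long as $E$ has $\ell>\beta$ rows, we reduce their number by one as follows. For a binary word $\alpha$, let $\#(\alpha)$ be the number of pairs of positions whose subterms $u,u'$ both have height $i$ and for which
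\[
 E\bigl(\kappa_\sigma(u)+\kappa_\sigma(u')\bigr)\ \text{ begins with }\alpha .
\]
By two applications of Lemma~\ref{l:search}(1), this is a core function of the safe arguments $\sigma,E,i,\alpha$. Starting with the empty word, extend $\alpha$ by one bit $\ell$ times, always choosing an extension with the smaller count. The count starts below $2^\beta<2^\ell$ and at least halves each time. We thus reach $\delta\in\mathbb F_2^\ell$ with $\#(\delta)=0$.

There is a subterm of height $i$, and pairing it with itself shows that $\delta\ne0$. Pick $j$ with $\delta_j=1$. Let $Q$ be the linear map which sends $y$ to $y+y_j\delta$ and then deletes coordinate $j$. Its kernel is $\{0,\delta\}$. If $QE(\kappa+\kappa')=0$ for $\kappa,\kappa'\in X_i$, then $E(\kappa+\kappa')\in\{0,\delta\}$. The value $\delta$ is excluded because $\#(\delta)=0$, so $\kappa=\kappa'$. Hence $QE$ is injective on $X_i$, and we replace $E$ by $QE$. When $\beta$ rows remain, put $E_i=E$.

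The whole construction of $\sigma=E_0,\dots,E_h$ is a short computation with oracle $\#$. We may therefore substitute its result for the safe parameter of $\nu$, and call the resulting core function $\fn{name}$. Two subterms with the same name have the same height $i$. They have the same key, by injectivity of $E_i$. So they have the same constructor, and their corresponding children have the same names. By induction on the height, they are equal.
\end{proof}

Equality of subterms is now a core test. By Lemma~\ref{l:search}(2), the least position $\fn{first}(u;)$ at which $u$ occurs in $x$ is also core. This lets us count without multiplicities.

\begin{lemma}[Ranks]\label{l:rank}
The number $n$ is a core function of $x$, and there is a core bijection $\fn{rank}:\Sub(x)\to\{0,\dots,n-1\}$.
\end{lemma}
\begin{proof}
The set of first positions is closed under prefixes. Indeed, let $\pi_1\pi_2$ be a first position, and suppose that $x|_{\pi_1}$ also occurs at $\pi_1'<\pi_1$. No term is a proper subterm of itself, so $\pi_1'$ is not a prefix of $\pi_1$. Then $\pi_1'\pi_2<\pi_1\pi_2$ carry the same subterm, a contradiction. The first positions thus form a tree with exactly one node per subterm.

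For a core test $\varphi$, with values read as $0$ and $1$, define by recursion on $u=c(u_1,\dots,u_a)$
\[
 D(u)=\varphi(u)+\sum\bigl\{D(u_j): 1\le j\le a,\ \fn{first}(u_j)=\fn{first}(u)\,j\bigr\},
\]
with one summand for each such index $j$. By induction, $D(u)$ counts the subterms that satisfy $\varphi$ and lie at or below $\fn{first}(u)$ in this tree. These numbers are at most $n$, so the step is short and $D$ is core. In particular, $D(x)$ counts the distinct subterms satisfying $\varphi$. The constantly true test gives $n$. The test $u'\mapsto[\fn{name}(u')<\fn{name}(u)]$, with $u$ as a normal parameter, gives $\fn{rank}(u)$.
\end{proof}

Write $u_{(i)}$ for the subterm of rank $i$. We cannot obtain $u_{(i)}$ as a normal value from a safe $i$. Nevertheless, for every core $F(u;)$, the map $i\mapsto F(u_{(i)};)$ is a core function of a safe argument: apply Lemma~\ref{l:search}(2) to the test $\fn{rank}(u)=i$.

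\paragraph{Arrays}
We can now use the shape of $x$ as a memory. Its cells may hold arbitrary terms.

\begin{theorem}[Arrays]\label{t:arrays}
For every $d\ge1$ there is a core function $\fn{get}_d(;T,i)$ with the following property. For every core function $F(;i)$ there is a core function $\fn{tab}_{d,F}$ of the remaining parameters of $F$ such that
\[
 \fn{get}_d(;\fn{tab}_{d,F},i)=F(;i)\qquad\text{for all } i<n^d .
\]
\end{theorem}
\begin{proof}
For $d=1$, define $Y(u)$ by recursion on $u=c(u_1,\dots,u_a)$ as the list
\[
 Y(u)=[\,F(;\fn{rank}(u)),\,Y(u_1),\dots,Y(u_a)\,],
\]
and put $\fn{tab}_{1,F}=Y(x)$. To compute $\fn{get}_1(;T,i)$, first obtain $\pi=\fn{first}(u_{(i)})$. Starting from $\pair T\pi$, repeat the following step $h$ times, using Theorem~\ref{t:clock}: if the position is nonempty, remove its first letter $j$ and replace the list by its entry number $j+1$. Since $|\pi|\le h$, this leads from $Y(x)$ to $Y(u_{(i)})$. Return the head of that list, which is $F(;i)$.

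For $d>1$, write $i=i_1n^{d-1}+i_2$ with $i_1<n$ and $i_2<n^{d-1}$. The conversions between $i$ and $(i_1,i_2)$ are short. By induction, tabulate $i_2\mapsto F(;i_1n^{d-1}+i_2)$ with $i_1$ as a safe parameter. Then tabulate the result over $i_1$. Finally, put $\fn{get}_d(;T,i)=\fn{get}_{d-1}(;\fn{get}_1(;T,i_1),i_2)$.
\end{proof}

We write $T[i]$ for $\fn{get}_d(;T,i)$. The function being tabulated may have another array as a safe parameter. For any core $F$, the simultaneous update
\begin{equation}\label{e:update}
 T[i]:=F(;i,T)\qquad\text{for all } i<n^d
\end{equation}
is therefore a core function of the safe argument $T$. By Theorem~\ref{t:clock}, so is the result of repeating it polynomially many times in $h$.

\section{GRSR Captures Parallel Time Polynomial in the Height}\label{s:main}

\paragraph{Soundness}
We return to the full system of Definition~\ref{d:grsr}, and begin by bounding the growth of its functions. For a tuple $\vec v$ of arguments, $\vec v^{\,=m}$ and $\vec v^{\,>m}$ consist of the components of tier $m$ and of tier above $m$, respectively.

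\begin{proposition}[Growth]\label{p:growth}
If $f:\bA\to\A_m$, then there is a polynomial $P$ such that, for all $\vec v$,
\begin{align}
 \bigl|\Sub(f(\vec v))\setminus\Sub(\vec v^{\,=m})\bigr|&\le P(\ssz{\vec v^{\,>m}}),\label{e:size}\\
 \hgt(f(\vec v))&\le\hgt(\vec v^{\,=m})+P(\hgt(\vec v^{\,>m})).\label{e:height}
\end{align}
\end{proposition}
\begin{proof}
We use induction on the derivation. Put $\mu=\ssz{\vec v^{\,>m}}$ and $\eta=\hgt(\vec v^{\,>m})$, and let $R$ be a polynomial that works for all premises of the last rule. For constructors and projections, $P=1$ works. For a case distinction, $P=R$ works, since replacing an argument by its children at the same tier adds no subterms and does not increase heights.

Consider a composition $f'(w_1,\dots,w_a)$, where $w_i=g_i(\vec v)$ has tier $p_i$. If $p_i>m$, the induction hypothesis gives $\ssz{w_i}\le\mu+R(\mu)$ and $\hgt(w_i)\le\eta+R(\eta)$. If $p_i=m$, then $w_i$ has at most $R(\mu)$ subterms outside $\Sub(\vec v^{\,=m})$, and its height is at most $\hgt(\vec v^{\,=m})+R(\eta)$. The $w_i$ of lower tier do not occur in the bounds for $f'$. Hence the left side of~\eqref{e:size} is at most $aR(\mu)+R(a(\mu+R(\mu)))$, and the height of the result is at most $\hgt(\vec v^{\,=m})+R(\eta)+R(\eta+R(\eta))$.

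Consider a recursion, with $\vec v=(x,\vec y)$ and $x$ of tier above $m$. For $u\in\Sub(x)$ and $j\le N$, the step computing $g_j(u,\vec y)$ has arguments above tier $m$ of shared size at most $\mu$ and height at most $\eta$. Its arguments of tier $m$ are $\vec y^{\,=m}$ and the recursive results at the children of $u$. It creates at most $R(\mu)$ subterms which do not occur in the latter arguments. By induction on $u$, every subterm of $g_j(u,\vec y)$ occurs in $\vec y^{\,=m}$ or is created by one of these steps. There are at most $N\mu$ steps, so the left side of~\eqref{e:size} is at most $N\mu R(\mu)$. Another induction on $u$ gives $\hgt(g_j(u,\vec y))\le\hgt(\vec y^{\,=m})+(\hgt(u)+1)R(\eta)$, and $\hgt(u)\le\eta$.

In each case, the sum of the two polynomials obtained serves as $P$.
\end{proof}

To turn bounds on shared size into bounds on the size of codes, we must restore sharing in parallel.

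\begin{lemma}[Compression]\label{l:compress}
For all polynomials $s_1,s_2,q$ there is a shallow family which maps every $s_1(n)$-code of a term $v$ with $\hgt(v)\le q(h)$ and $\ssz v\le s_2(n)$ to an $s_2(n)$-code of $v$.
\end{lemma}
\begin{proof}
Mark the rows reachable from the root in $q(h)$ rounds. On marked rows, let $\equiv_0$ be empty. Let $i\equiv_{t+1}j$ hold if the two rows have the same constructor and their corresponding children are related by $\equiv_t$. By induction, $i\equiv_tj$ holds exactly when both rows unfold to the same term of height less than $t$. After $q(h)+1$ further rounds, the classes are the subterms of $v$. In a last round, keep the least row of each class, renumber these rows, redirect all pointers and the root, and pad to $s_2(n)$ rows. Each round takes logarithmic space.
\end{proof}

\begin{proposition}[Soundness]\label{p:sound}
Every function $f:\A^k\to\A$, $k\ge1$, definable by GRSR belongs to $\Par$.
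\end{proposition}
\begin{proof}
By Proposition~\ref{p:growth}, there are polynomials $s(n)\ge n$ and $q(h)\ge h$ with the following property. Every function in the derivation of $f$ maps arguments of shared size at most $n$ and height at most $h$ to a result of shared size at most $s(n)$ and height at most $q(h)$. This gives the first condition of Definition~\ref{d:par}.

We construct the circuits by induction on the derivation, using Lemma~\ref{l:compress} to make every output an $s(n)$-code. Functions without arguments have constant circuits. Codes can be combined in one logspace round, by concatenating their tables, shifting pointers and choosing roots. Circuits may also be applied to meaningless data, provided that the result is discarded.

A constructor adds a row, and a projection selects a root. For a composition with $a$ inner functions, run their circuits in parallel and combine the outputs. Then apply the circuit of the outer function with parameters $a\,s(n)$ and $q(h)$. For a case distinction, run the circuits of all branches, each with the first root replaced by the appropriate number of its pointers. Select the output according to the constructor in the first root's row.

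For a recursion defining $g_1,\dots,g_N$, let the input be an $n$-code of $(x,\vec y)$. For $t=0,\dots,h+1$, we compute an $s(n)$-code $D_t(i,j)$ for each row $i$ and each $j\le N$, with this invariant:
\begin{quote}
if row $i$ is reachable from the first root and unfolds to a term $u$ of height less than $t$, then $D_t(i,j)$ is a code of $g_j(u,\vec y)$.
\end{quote}
The codes $D_0(i,j)$ are arbitrary. To obtain $D_{t+1}(i,j)$, combine the input table with the codes $D_t(i',j')$ for all children $i'$ of row $i$ and all $j'$. When row $i$ satisfies the premise of the invariant for $t+1$, this gives a code of the arguments of the step function. It has at most $n+rNs(n)$ rows, and the arguments have height at most $q(h)$. Pad it to that many rows, and apply the circuits of all $f_{c,j}$ with these two parameters. Select the output according to the constructor $c$ in row $i$, and compress it to $s(n)$ rows. Compression succeeds because $\ssz{u,\vec y}\le n$ and $\hgt(u,\vec y)\le h$, so that $g_j(u,\vec y)$ has shared size at most $s(n)$ and height at most $q(h)$. The invariant is preserved, and the result is $D_{h+1}$ at the first root.

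All pairs $(i,j)$ are treated in parallel. There are $h+1$ identical stages, each of depth polynomial in $q(h)+\log(n+rNs(n))$, and hence in $h+\log n$. The circuit consists of polynomially many copies of circuits from finitely many uniform families, wired according to the indices $t,i,j,c$. It can therefore be printed in logarithmic space.
\end{proof}

\paragraph{Completeness}
The converse combines the results of Section~\ref{s:tools}.

\begin{proposition}[Completeness]\label{p:complete}
Every $f\in\Par$ is a core function with all arguments normal.
\end{proposition}
\begin{proof}
Let $q$, $s$ and $(C_{n,h})$ be as in Definition~\ref{d:par}. Given normal arguments $\vec v$, form the list $x=[v_1,\dots,v_k]$ at tier $1$, and put $n=\ssz x$ and $h=\hgt(x)$. Since $n\ge2$ and $h<n$, every quantity polynomial in $n+h$ is at most $n^d$ for a suitable constant $d$. We fix $d$ large enough for all arrays below, and proceed in four steps.

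\emph{The input.} Let row $i$ hold the constructor of $u_{(i)}$ and the ranks of its children, padded with zeros. Take $\fn{rank}(v_1),\dots,\fn{rank}(v_k)$ as roots. This is an $n$-code of $\vec v$, and $\hgt(\vec v)\le h$. By Lemma~\ref{l:rank} and the observation following it, any bit of this code can be found from its index by a short computation.

\emph{The circuit.} By uniformity, there is a machine $U$ with input $1^n01^h$ and workspace $O(\log n)$ which answers the following queries, given and answered on its work tape. For a gate number, it returns the type of the gate and its predecessors, or its input index if it is an input gate. For an output index, it returns the number of that output gate.

Encode the configurations of $U$, including the input head position, by numbers below $n^d$. The successor of a configuration is given by a short computation, because the symbol under the input head is determined by its position and by $n,h$. Treat halting configurations, and numbers with no valid successor, as their own successors. Tabulate the successor function in an array $J$, and repeat the update
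\[
 J[i]:=J[J[i]]
\]
$dr(h+1)$ times. After $t$ updates, $J[i]$ is the $2^t$th successor of $i$. A halting run has fewer than $n^d\le2^{dr(h+1)}$ steps. So the final array maps each initial configuration to its halting configuration. With this array as a safe parameter, every query to $U$ is answered by a short computation.

\emph{Evaluation.} Start with an array $V$ of zeros. In an update, each input gate receives its input bit, and every other gate receives the result of its operation on the current entries of its predecessors. This has the form~\eqref{e:update}. After $t$ updates, all gates of depth less than $t$ hold their correct values. The depth of $C_{n,h}$ is polynomial in $h$, since $\log n=O(h)$. So the fully evaluated array is a core function of $\vec v$. Each row of the output code has $O(h)$ bits, and can now be read by a short computation. The same holds for its root.

\emph{The output.} Start with an array $W$ whose entries are $\nil$. If row $i<s(n)$ of the output code has constructor $c$ and children $j_1,\dots,j_a$, use the update
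\[
 W[i]:=c(W[j_1],\dots,W[j_a]).
\]
For other indices, and for malformed rows, use $W[i]:=\nil$. This again has the form~\eqref{e:update}. By induction on $t$, after $t$ updates every reachable row of height less than $t$ holds the term to which it unfolds. Since $\hgt(f(\vec v))\le q(h)$, after $q(h)+1$ updates the entry at the root is $f(\vec v)$.
\end{proof}

Propositions~\ref{p:sound} and~\ref{p:complete} together give our main result.

\begin{theorem}\label{t:main}
Let $\Sigma$ be a finite signature with a constant and a constructor of arity at least two. For $f:\A^k\to\A$, $k\ge1$, the following are equivalent.
\begin{enumerate}
\item $f$ is definable by GRSR, with some assignment of tiers.
\item $f$ is definable with type $\A_1^k\to\A_0$, using two tiers, no simultaneous recursion, and no case distinction from a lower to a higher tier.
\item $f\in\Par$: the height of its output is polynomial in the height $h$ of its input, and it is computed on $n$-codes by logspace-uniform circuits of polynomial size and of depth polynomial in $h+\log n$.
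\end{enumerate}
\end{theorem}

Printing and evaluating the circuits recovers the polytime soundness theorem of~\cite{AD}.

\begin{example}[Continued from Section~\ref{s:informal}]
The height of a term, equality of two terms, and the shared size of a term \emph{in binary} are core functions. For equality, take $x=[v_1,v_2]$ and compare the names of $v_1$ and $v_2$. The shared size is given by Lemma~\ref{l:rank}, with constants treated by a case distinction.
\end{example}

\paragraph{Comparison with Polynomial Time}
For a binary word $w$, let $k\ge0$ be least with $|w|\le2^k$, and pad $w$ with a third letter to length $2^k$. Let $t_w$ be the complete binary tree of pairs of depth $k$ whose $i$th leaf is the pair of the $i$th letter and the $k$-bit representation of $i$, for $0\le i<2^k$. This term has height $O(k+1)$ and $O((k+1)2^k)$ positions. Its leaves are distinct, so $\ssz{t_w}\ge2^k$. As a list it has length $2k+1$, so it determines $k$, and hence $w$.

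\begin{corollary}\label{c:incomplete}
The function $v\mapsto\overline{\ssz v}$ is computable in polynomial time on codes, but is not definable by GRSR.
\end{corollary}
\begin{proof}
The shared size can be computed in polynomial time as in Lemma~\ref{l:compress}. On $t_w$, the input has height $O(k+1)$ and the output has height at least $2^k$. So the function is not in $\Par$.
\end{proof}

This is the compressed size function which Danner and Royer add as a primitive. They show that it is computed by a feasible structural recursion~\cite{DR}, so the corollary also establishes incompleteness in their sense. The argument only uses the height of the output. For predicates that obstruction disappears, and the depth bound decides the matter.

\begin{corollary}\label{c:nc}
\leavevmode
\begin{enumerate}
\item A language $X\subseteq\{0,1\}^*$ is in $\NC$ if and only if there is a GRSR function $f$ with $X=\{w:f(t_w)\ne\nil\}$.
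\item Every predicate $\A^k\to\{\overline0,\overline1\}$ that is computable in polynomial time on codes is definable by GRSR if and only if $\PTIME=\NC$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $f_X(t)=\overline1$ if $t=t_w$ for some $w\in X$, and $f_X(t)=\overline0$ otherwise. From an $n$-code of $t$, one can decide in logarithmic space whether $t$ has the form $t_w$, and if so print $w$. To do this, read $k$ from the length of $t$ as a list, reject if $2^k>n$, and check the prescribed positions, each of length $O(k+1)$, by following pointers.

(1) If $X\in\NC$, this decoding gives circuits for $f_X$ of depth polylogarithmic in $n$. So $f_X\in\Par$, and Theorem~\ref{t:main} applies. Conversely, a code of $t_w$ with $O((k+1)2^k)$ rows is computable from $w$ in logarithmic space. The circuit for a GRSR function on this code, with height bound $O(k+1)$, has size polynomial and depth polylogarithmic in $|w|$.

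(2) If $\PTIME=\NC$, a polytime predicate on codes has uniform circuits of depth polylogarithmic in $n$. Its output has bounded height, so it is in $\Par$. Conversely, suppose that all such predicates are definable, and let $X\in\PTIME$. Then $f_X$ is polytime on codes, hence definable, and $X\in\NC$ by (1).
\end{proof}

\section{Conclusion}

Over branching signatures, ramified recurrence controls two resources separately. The shared size of the input bounds the amount of work, and its height bounds the parallel time. We have shown that these two bounds, together with the bound on output height, characterize the definable functions. The resulting class does not depend on the number of tiers beyond two, on the availability of simultaneous recursion, or on the tier discipline for case distinctions.

Our simulation makes no attempt to keep the degrees of the polynomials small. It would be interesting to relate the nesting depth of recursion to the exponents of work and time. The construction of guides also uses the subterms of the recursion argument as normal values inside the step function, as Definition~\ref{d:grsr} allows. We have not treated calculi based on folds alone, such as the one introduced in~\cite{DR}.

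\end{document}
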